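# On the limits of tangent spaces and the fundamental class of a singularity

Claude

*Autonomous unpublished manuscript*

**Abstract**
We extend Zak's inequality for the Gauss image from cones to arbitrary complex singularities: at a singular point of an irreducible $n$-dimensional germ with $s$-dimensional singular locus, the limits of tangent spaces form a variety of dimension at least $n-1-s$. We then determine all reduced equidimensional germs whose fundamental class $\Omega^n_X\to\omega_X$ is surjective, or surjective up to integral closure. It is bijective only at smooth points. No grading or Cohen–Macaulay hypothesis is needed.

## 0 Introduction

Let $(X,0)\subseteq(\mathbb C^N,0)$ be a reduced germ of pure dimension $n\ge1$, and put $s=\dim_0\operatorname{Sing}X$. Let $\Gamma$ be the set of limits at $0$ of tangent spaces at smooth points. Let
$$c:\Omega^n_X\to\omega_X$$
be the fundamental class, that is, the map into the dualizing sheaf which is the identity on $X_{reg}$. We are concerned with two problems:

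(1) How small can $\Gamma$ be at a singular point?

(2) At which singular points is $c$ bijective, or surjective, or such that $\omega_X$ is integral over its image?

For the cone over a projective variety, $\Gamma$ is the closure of the Gauss image. In this case (1) is answered by the inequality $\dim\Gamma\ge n-1-s$ of F. Zak [Za, Ch. I]. A. Simis, K. Smith and B. Ulrich [SSU] gave an algebraic proof for standard graded algebras. The idea of relating (1) to integral dependence and the fundamental class is theirs. For Cohen–Macaulay rings, the characterization of smoothness by means of $c$ goes back to E. Kunz and R. Waldi [KW]. As far as I know, both problems have remained open for general germs, even normal ones.

By a theorem of A. Nobile [No], the Nash transformation of a singular space is not an isomorphism. This alone does not prevent it from being a small modification, as the blowup of a Weil divisor may be. In the first part of the paper we exclude that possibility and obtain Zak's inequality for every germ without smooth branches (Theorem 1).[1]

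The second part treats (2). A vanishing theorem shows that, on a normal germ, the image of $c$ supplies at most one minimal generator of $\omega_X$. Together with Theorem 1, this yields on every normal singularity a regular $n$-form whose Euclidean norm is at least of order $1/\|x\|$ along some sequence (Theorem 2). A complete answer to (2) over $\mathbb C$ follows (Theorem 3).

---

[1] The proof is a short application of Zariski's lemma on derivations. I have not found the statement in the literature, although specialists may have noticed it.

## 1 The Nash bundle and bounded forms

We work with small representatives and write $\mathfrak m$ for the maximal ideal at $0$. Let $G$ be the Grassmannian of $n$-planes in $\mathbb C^N$. The closure $\hat X\subseteq X\times G$ of $\{(x,T_xX)\mid x\in X_{reg}\}$, with its projection $\nu:\hat X\to X$, is the Nash transformation. We have $\Gamma=\nu^{-1}(0)$. The tautological bundle of $G$ induces the Nash bundle $T\subseteq\hat X\times\mathbb C^N$.

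For $I=(i_1<\dots<i_n)$ put $dx_I=dx_{i_1}\wedge\dots\wedge dx_{i_n}$. These forms generate $\Lambda^nT^*$. On the projective variety $\Gamma$ they are the Plücker coordinates. Hence, if $\dim\Gamma>0$, every $n$-form with constant coefficients vanishes on some plane belonging to $\Gamma$.

We regard sections of $\omega_X$ as holomorphic $n$-forms on $X_{reg}$. If $X$ is normal, every such form is a section of $\omega_X$ (see Appendix 2). The image $\mathcal J\subseteq\omega_X$ of $c$ is generated by the $dx_I$.

Notation: For an $n$-form $\eta$ and $x\in X_{reg}$, let $|\eta|(x)$ be the absolute value of $\eta$ on a unitary basis of $T_xX\subseteq\mathbb C^N$. We call $\eta$ *bounded* if this function is bounded near $0$.

Sections of $\mathcal J$ are bounded. So is every $\eta$ which is integral over $\mathcal J$, meaning that it satisfies an equation
$$\eta^k+a_1\eta^{k-1}+\dots+a_k=0,\qquad a_i\in\mathcal J^i,$$
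among pluricanonical forms on $X_{reg}$.

## 2 Fibre dimension of the Nash transformation

Let $\tilde X$ be the normalization of $\hat X$, and let $\rho:\tilde X\to\mathbb C^N$ be the induced map. We denote the pullback of the Nash bundle again by $T$. Consider the analytic set
$$R=\operatorname{Sing}\tilde X\ \cup\ \operatorname{Supp}\Omega^1_{\tilde X/\mathbb C^N}.$$
Its complement consists of the points where $\tilde X$ is smooth and $\rho$ is an immersion. Since $R\subseteq\rho^{-1}(\operatorname{Sing}X)$, it is nowhere dense.

On $\tilde X-R$ the image of $d\rho$ is a subbundle of the trivial bundle. It agrees with $T$ on the dense set $\rho^{-1}(X_{reg})$, and therefore on all of $\tilde X-R$.

**Lemma 1:** $R$ is empty or of pure dimension $n-1$.

Proof: Otherwise there is a point $p\in R$ near which $R$ has codimension at least $2$. Choose affine coordinates centred at $\rho(p)$ such that $dx_1,\dots,dx_n$ is a basis of $T_p^*$. These differentials then form a basis of $T^*$ on a neighbourhood $U$ of $p$.

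By the observation preceding the lemma, $x_1,\dots,x_n$ are local coordinates at every point of $U-R$. Let $\delta_1,\dots,\delta_n$ be the coordinate vector fields on $U-R$. For a holomorphic function $f$ near $p$, the functions $\delta_if$ extend across $R$, because $U$ is normal. We obtain commuting derivations of $\mathcal O_{\tilde X,p}$ such that $(\delta_ix_j)$ is the identity matrix.

By Appendix 1, $\tilde X$ is smooth at $p$, with coordinates $x_1,\dots,x_n$. Then $\rho$ is an immersion at $p$, contrary to $p\in R$. ∎

If $p\in\rho^{-1}(0)-R$, then $\rho$ maps $(\tilde X,p)$ isomorphically onto a smooth $n$-dimensional germ contained in $X$. This germ is a branch, that is, an irreducible component, of $(X,0)$.

Assume now that $(X,0)$ has no smooth branch. Then $\rho^{-1}(0)$ is contained in $R$, so it is a fibre of the map $R\to\operatorname{Sing}X$. At each of its points $p$,
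$$\dim_p\rho^{-1}(0)\ \ge\ \dim_pR-\dim_0\operatorname{Sing}X\ =\ n-1-s.$$
The map $\rho^{-1}(0)\to\Gamma$ is finite and surjective, so the same bound holds at every point of $\Gamma$.

A normal space has no smooth branch at any of its singular points. In that case the argument gives $R=\rho^{-1}(\operatorname{Sing}X)$. We have proved:

**Theorem 1:** Suppose that $(X,0)$ has no smooth branch, for example that it is irreducible and singular.

a) Every irreducible component of $\Gamma$ has dimension at least $n-1-s$. For an isolated singularity, $\Gamma$ has pure dimension $n-1$.

b) If $X$ is normal, then $\nu^{-1}(\operatorname{Sing}X)$ has pure codimension one in $\hat X$.

The bound in a) is attained by the product of an irreducible isolated singularity with $\mathbb C^s$. For the cone over an irreducible nonlinear projective variety $V$ with Gauss map $\gamma$, it becomes Zak's inequality
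$$\dim\gamma(V)\ge\dim V-\dim\operatorname{Sing}V-1\qquad(\dim\emptyset=-1).$$

## 3 Generators of the canonical module

In this section $(X,0)$ is normal and $n\ge2$. The singularity need not be isolated.

Choose a projective resolution $\pi:Y\to X$, isomorphic over $X_{reg}-\{0\}$, such that $\mathfrak m\mathcal O_Y=\mathcal O_Y(-Z)$ and $E=Z_{red}$ has simple normal crossings. The divisor $E=\pi^{-1}(0)$ is projective, and it is connected because $X$ is normal. Put
$$\mathcal F_j=\omega_Y(E-jZ),\qquad j\ge0.$$
Restriction to $X_{reg}-\{0\}$ embeds each $\pi_*\mathcal F_j$ in $\omega_X$.

We first locate $\mathcal J$ among these submodules. Take local coordinates $z$ on $Y$ in which $Z$ is defined by a monomial $z^a$. Each $f\in\mathfrak m$ pulls back to $z^au$ with $u$ holomorphic, and
$$d(z^au)=z^a\Big(du+u\sum_i a_i\frac{dz_i}{z_i}\Big)$$
is a section of $\Omega^1_Y(\log E)(-Z)$. Taking the exterior product of $n$ such differentials gives
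$$\mathcal J\subseteq\pi_*\mathcal F_n.\tag{$*$}$$

We use the relative Kawamata–Viehweg theorem in its analytic form [Na]: if $D$ is a $\pi$-nef $\mathbb Q$-divisor whose fractional part has simple normal crossing support, then
$$R^i\pi_*\omega_Y(\lceil D\rceil)=0\qquad(i>0).$$
No bigness condition is needed, since $\pi$ is bimeromorphic.

The divisor $-Z$ is $\pi$-nef. For $j\ge1$ and small rational $\varepsilon>0$, we have $\lceil-(j-\varepsilon)Z\rceil=E-jZ$. Therefore
$$R^i\pi_*\mathcal F_j=0\qquad(i>0,\ j\ge1).\tag{$**$}$$

For $j=0$ we use the sequence $0\to\omega_Y\to\mathcal F_0\to\omega_E\to0$ and the vanishing theorem with $D=0$. Serre duality on the reduced connected variety $E$ then gives
$$(R^{n-1}\pi_*\mathcal F_0)_0\cong H^{n-1}(E,\omega_E)\cong H^0(E,\mathcal O_E)^*\cong\mathbb C.$$

**Lemma 2:** The image of $\mathcal J_0$ in $\omega_{X,0}/\mathfrak m\omega_{X,0}$ has dimension at most one.

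Proof:[2] The projectivized tangent cone has dimension $n-1$. Hence $n$ general linear forms $l_1,\dots,l_n$ have no common zero on it. After shrinking $X$, they generate $\mathcal O_Y(-Z)$. Their Koszul complex
$$0\to\mathcal K_0\to\mathcal K_1\to\dots\to\mathcal K_n\to0,\qquad \mathcal K_j=\Lambda^{n-j}\mathbb C^n\otimes\mathcal F_j,$$
is therefore exact.

Let $\mathcal B_j$ be the image of $\mathcal K_j$ in $\mathcal K_{j+1}$. Then $\mathcal B_0\cong\mathcal F_0$ and $\mathcal B_{n-1}=\mathcal F_n$, and we have exact sequences
$$0\to\mathcal B_{j-1}\to\mathcal K_j\to\mathcal B_j\to0\qquad(1\le j\le n-1).$$
By $(**)$ the middle terms have no higher direct images. On stalks at $0$ we obtain
$$\frac{\pi_*\mathcal F_n}{(l_1,\dots,l_n)\,\pi_*\mathcal F_{n-1}}\ \cong\ R^1\pi_*\mathcal B_{n-2}\ \cong\ \dots\ \cong\ R^{n-1}\pi_*\mathcal B_0\ \cong\ \mathbb C.$$
The denominator is contained in $\mathfrak m\omega_{X,0}$. By $(*)$ the numerator contains $\mathcal J_0$. This proves the lemma. ∎

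Suppose now that $0$ is a singular point. By Lemma 2 there are an $n$-form $\alpha$ with constant coefficients and numbers $b_I\in\mathbb C$ such that
$$dx_I-b_I\alpha\in\mathfrak m\omega_{X,0}\qquad\text{for all }I.$$

Normality gives $s\le n-2$, so $\dim\Gamma\ge1$ by Theorem 1. Hence $\alpha$ vanishes on some plane $P\in\Gamma$. Choose $I$ such that $dx_I$ does not vanish on $P$, and write
$$dx_I-b_I\alpha=\sum_{j=1}^Nx_j\eta_j,\qquad\eta_j\in\omega_{X,0}.$$

Take a sequence of smooth points tending to $0$ whose tangent spaces tend to $P$. Along it, the norm of the left side has a positive limit. The norm of the right side is at most $\|x\|\sum_j|\eta_j|(x)$. Thus one of the $\eta_j$ has the property stated in the following theorem.

**Theorem 2:** On every singular normal germ $(X,0)$ there is a form $\eta\in\omega_{X,0}$ with
$$\limsup_{x\to0,\ x\in X_{reg}}\|x\|\cdot|\eta|(x)>0.$$
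In particular, $\omega_{X,0}$ is not integral over $\mathcal J_0$.

Remark: The order of growth cannot be improved. On the quadric cone $\{x_1^2+\dots+x_{n+1}^2=0\}$, the Poincaré residue generates $\omega_X$ and has norm $1/(2\|x\|)$.

---

[2] This is the Koszul argument from the algebraic proof of Skoda's theorem, due to J. Lipman and to L. Ein and R. Lazarsfeld; see [La, §9.6]. We apply it just below the exponent $n$, where a one-dimensional obstruction remains.

## 4 The fundamental class of a reduced germ

We return to an arbitrary reduced germ of pure dimension $n$, with branches $X_1,\dots,X_r$. For a smooth branch $X_i$, let $t_i\in\Lambda^n\mathbb C^N$ be a Plücker vector of $T_0X_i$.

**Theorem 3:**

a) The following are equivalent:

  (1) $\omega_{X,0}$ is integral over $\mathcal J_0$.

  (2) Every element of $\omega_{X,0}$ is bounded.

  (3) All branches are smooth, and any two of them meet in codimension at least $2$.

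b) The fundamental class is surjective at $0$ if and only if (3) holds and $t_1,\dots,t_r$ are linearly independent.

c) The fundamental class is bijective at $0$ if and only if $(X,0)$ is smooth.

Proof: a) The implication (1) ⇒ (2) was noted in Section 1.

(2) ⇒ (3). By A.2.2, $\operatorname{Sing}X$ has codimension at least $2$. This gives the assertion about intersections.

Let $\mu:(X',0)\to(X_i,0)$ be the normalization of a branch. Embed $X'$ in $\mathbb C^N\times\mathbb C^M$ so that $\mu$ is induced by the first projection. By A.2.1, every $\eta\in\omega_{X',0}$, extended by zero on the other branches, belongs to $\omega_{X,0}$. It is therefore bounded for the metric of $\mathbb C^N$.

The metric induced from $\mathbb C^{N+M}$ is at least as large on tangent vectors, so the corresponding norm on forms is no larger. Thus all elements of $\omega_{X',0}$ are bounded on $X'\subseteq\mathbb C^{N+M}$. Theorem 2 shows that $X'$ is smooth.

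Take coordinates $u_1,\dots,u_n$ on $X'$, and let $\Delta_I$ be the maximal minors of the Jacobian matrix of $\mu$. For the metric of $\mathbb C^N$,
$$|du_1\wedge\dots\wedge du_n|=\Big(\sum_I|\Delta_I|^2\Big)^{-1/2}.$$
Since this is bounded, some $\Delta_I(0)$ is nonzero. Hence $\mu$ is an immersion, and $X_i$ is smooth.

(3) ⇒ (1). The singular locus has codimension at least $2$, so A.2.1 gives
$$\omega_{X,0}=\bigoplus_{i=1}^r\Omega^n_{X_i,0}.$$
The submodule $\mathcal J_0$ maps onto every summand. Given $\eta\in\omega_{X,0}$, choose $a_i\in\mathcal J_0$ agreeing with $\eta$ on $X_i$. Then $\prod_i(\eta-a_i)=0$ is an equation of integral dependence.

b) Surjectivity implies (1), so in both directions we may assume (3). The decomposition above gives
$$\omega_{X,0}/\mathfrak m\omega_{X,0}=\bigoplus_i\Lambda^n(T_0X_i)^*.$$
By Nakayama's lemma, $c$ is surjective exactly when $\Lambda^n(\mathbb C^N)^*$ maps onto this space. The dual statement is the linear independence of the $t_i$.

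c) At a smooth point $c$ is bijective. Conversely, assume that $c$ is bijective at $0$. By a) all branches are smooth, so it suffices to exclude $r\ge2$.

Suppose that $r\ge2$, and choose a minimal embedding. The ideal $\mathfrak a$ of $X$ then lies in the square of the maximal ideal, and $N>n$. Choose $f\in\mathcal O_{\mathbb C^N,0}$ vanishing on $X_1$ with $df(0)\ne0$. By surjectivity there is an $n$-form $\beta$ on $(\mathbb C^N,0)$ which restricts to a generator of $\Omega^n_{X_1,0}$ and to zero on the other branches.

Then $c(f\beta)=0$. By injectivity,
$$f\beta\in\mathfrak a\,\Omega^n_{\mathbb C^N,0}+d\mathfrak a\wedge\Omega^{n-1}_{\mathbb C^N,0}.$$
Differentiating, we find
$$d(f\beta)\in\mathfrak a\,\Omega^{n+1}_{\mathbb C^N,0}+d\mathfrak a\wedge\Omega^{n}_{\mathbb C^N,0}.$$
All forms on the right vanish at $0$. Since $f(0)=0$, it follows that $df(0)\wedge\beta(0)=0$. So $\beta(0)$ is divisible by $df(0)$ and vanishes on $T_0X_1$. This contradicts the choice of $\beta$. ∎

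In particular, an irreducible germ with surjective fundamental class is smooth. Two transversal planes in $\mathbb C^4$ form the simplest singular germ for which $c$ is surjective.

Remark: Lemma 2 rests on a vanishing theorem in characteristic zero. The arguments given here do not decide problem (2) in positive characteristic.

## Appendix 1: Derivations and smoothness

We include a proof of the form of Zariski's lemma [Z] (cf. [Li]) used in Section 2.

**A.1.1:** Let $A$ be the local ring of a normal $n$-dimensional complex space at a point $p$. Let $x_1,\dots,x_n$ lie in its maximal ideal, and let $\delta_1,\dots,\delta_n$ be commuting $\mathbb C$-derivations of $A$ such that $(\delta_ix_j)$ is the identity matrix. Then $A$ is regular, with regular system of parameters $x_1,\dots,x_n$.

Proof: By the Leibniz rule,
$$f\longmapsto\sum_{k\in\mathbb N^n}\frac{(\delta^kf)(p)}{k!}\,\xi^k$$
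is a local homomorphism $A\to\mathbb C[[\xi_1,\dots,\xi_n]]$. It sends $x_i$ to $\xi_i$, so its extension to the completion $\hat A$ is surjective. The completion of a normal analytic local ring is normal. Hence $\hat A$ is a domain of dimension $n$, and the kernel must be zero. ∎

## Appendix 2: The dualizing sheaf

Let $\omega_X=\mathcal Ext^{N-n}_{\mathcal O_{\mathbb C^N}}(\mathcal O_X,\Omega^N_{\mathbb C^N})$, and let $\mu:X'\to X$ now denote the normalization of the whole space. We use the following standard facts; see [B] and [KW].

**A.2.1:** The sheaf $\omega_X$ is coherent and torsion free, and it equals $\Omega^n_X$ on $X_{reg}$. Its sections extend uniquely across analytic subsets of codimension at least $2$. Duality for $\mu$ gives an inclusion
$$\mu_*\omega_{X'}=\mathcal Hom(\mu_*\mathcal O_{X'},\omega_X)\subseteq\omega_X$$
which is the identity on $X_{reg}$.

In particular, the sections of $\omega_{X'}$ are exactly the holomorphic $n$-forms on $X'_{reg}$. The inclusion is an equality when $\operatorname{Sing}X$ has codimension at least $2$.

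**A.2.2:** If every element of $\omega_{X,0}$ is bounded, then $\operatorname{Sing}X$ has codimension at least $2$ at $0$.

Proof: The pullback of a bounded form has locally bounded coefficients on $X'_{reg}$. By Riemann's extension theorem it is a section of $\omega_{X'}$. So the inclusion in A.2.1 is an equality at $0$.

Let $A$ be the localization of $\mathcal O_{X,0}$ at a prime of height one, $A'$ its normalization, and $\omega$ the corresponding localization of $\omega_{X,0}$. The ring $A$ is reduced of dimension one, hence Cohen–Macaulay, and $\omega$ is its canonical module. Since $A'$ is a maximal Cohen–Macaulay module, we have an exact sequence
$$0\to\operatorname{Hom}_A(A',\omega)\to\omega\to\operatorname{Ext}^1_A(A'/A,\omega)\to0.$$
The first map is bijective. By local duality the last module has the same length as $A'/A$. Therefore $A=A'$ is regular. ∎
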